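\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Br{{\rm Br}}
\def\Gal{{\rm Gal}}
\def\disc{{\rm disc}}
\def\rec{{\rm rec}}
\def\Nm{{\rm N}}

\begin{document}
\title[Integral points on cubic surfaces]
{A local-to-global theorem for integral points on cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12 (primary); 11D25, 11N36 (secondary).}

\begin{abstract}
We prove an unconditional existence and approximation theorem for
integral points on the affine cubic surfaces $u^2-tv^2=P(t)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a smooth affine variety over $\Q$. A model of $U$ can have
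real points and $p$-adic integral points for all $p$, and still have no
integral point. Colliot-Th\'el\`ene and Xu \cite{ctx} explained such
failures on homogeneous spaces by the Brauer--Manin obstruction. Kresch
and Tschinkel \cite{kt} found obstructions outside that setting, one of
them on an affine cubic surface. Further Brauer groups of affine cubic
surfaces are computed in \cite{ctw} and \cite{alfaraj}.

The converse problem is to construct integral points from local data.
This can be done for homogeneous spaces \cite{ctx}, and for suitable
pencils of homogeneous spaces of simply connected semisimple groups
\cite{cth}. For a pencil of affine conics, ideal class groups
intervene. If the conics have a fixed splitting field at infinity, there
are results under Schinzel's hypothesis \cite{gundlach} and on average
\cite{bst}. If the field varies, the odd part of its class group is out
of reach. Harpaz \cite{harpaz} treats pencils where the relevant ideal
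class has order dividing $2$. On Markoff surfaces, where the class groups
are large, Ghosh and Sarnak \cite{gs} prove the Hasse principle for
almost all members of the family.

Here we consider Pell's equation with a variable discriminant and a cubic
right-hand side,
\begin{equation}\label{eq:U}
U\colon\quad u^2-tv^2=P(t),\qquad P(t)=p_3t^3+p_2t^2+p_1t+p_0 .
\end{equation}
Throughout, $P$ is irreducible over $\Q$ and $\theta$ is a root. To solve
\eqref{eq:U} one has to make an ideal of norm $|P(t)|$ principal in
$\Q(\sqrt t)$, and its class has no reason to be of order $2$. The
closure of $U$ is a smooth cubic surface with three concurrent lines at
infinity. In general all five singular fibers of its conic bundle are
nonsplit, and then it is not rational over $\Q$. We know of no earlier
unconditional approximation theorem for these surfaces.

\begin{theorem}\label{thm:one}
Let $P\in\Z[t]$ be an irreducible cubic, and let $m$, $n$ be coprime
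integers. Assume that
\begin{itemize}
\item[(i)] every prime factor of $mn$ exceeds $60$ and does not divide
$p_0p_3\,\disc(P)$;
\item[(ii)] there is an odd prime $\rho$ such that $v_\rho(p_0)$ is odd
and $p_2^2-4p_1p_3$ is a quadratic nonresidue modulo $\rho$;
\item[(iii)] $P(1)$ is odd.
\end{itemize}
Then the equation
\begin{equation}\label{eq:mn}
mu^2+ntv^2=P(t)
\end{equation}
has integer solutions. Moreover, if $N$ is prime to $2mnp_0$, every
solution modulo $N$ with $\gcd(u,v,N)=1$ is the reduction of an integer
solution.
\end{theorem}

In particular the integer solutions are Zariski dense. By Ekedahl's sieve
\cite{ekedahl}, the hypotheses hold, already with $\rho=3$, for a positive
proportion of all $(m,n,p_0,\dots,p_3)\in\Z^6$. For example,
$mu^2+ntv^2=t^3+t+3$ is soluble whenever $m$ and $n$ are coprime and have
no prime factor below $60$.

Theorem \ref{thm:one} follows from a criterion that applies to every
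integral model of \eqref{eq:U}. Put
\begin{gather*}
g(w)=(p_2^2-4p_1p_3)w^4-8p_0p_3w^3-2p_0p_2w^2+p_0^2,\\
h(w)=4p_0wP(w),\qquad f_t=tg-h,\qquad d=-p_0p_3,
\end{gather*}
and let $(\ ,\ )_r$ denote the Hilbert symbol.

\begin{theorem}\label{thm:two}
Let $P\in\Q[t]$ be an irreducible cubic such that $p_0\theta$ is not a
square in $\Q(\theta)$. Let $S_0$ be a finite set of primes containing
$2$ and $3$, outside which $P$ is integral and $p_0p_3\,\disc(P)$ is a
unit. For each $r\in S_0$, let $(t_r,u_r,v_r)\in U(\Q_r)$ and
$w_r,\lambda_r\in\Q_r$ satisfy
$$\lambda_r^2=f_{t_r}(w_r),\qquad P(t_r)\,g(w_r)\ne0 .$$
If $\prod_{r\in S_0}(d,g(w_r))_r=1$, then there are points of
$U(\Z[1/S_0])$ arbitrarily close to all the $(t_r,u_r,v_r)$.
\end{theorem}

So the hypotheses consist of finitely many local conditions and one
reciprocity condition. We prove only that they are sufficient. We do not
decide whether the Brauer--Manin obstruction is the only obstruction on
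every model of $U$.

The proof avoids the class group by leaving the fiber. We first find a
fiber $t=\text{const}$ with integral points everywhere locally. It has
rational points whose denominator is a single prime $p$. Through each of
them pass other Pell conics, indexed by the rational points of an elliptic
curve. A unit that is nearly a primitive root modulo $p$ moves the point
along one of these conics until the denominator disappears.

Pell conics were used to propagate integral points by Beukers
\cite{beukers} and by Hassett and Tschinkel \cite{ht}. The closest
construction to ours is that of Grechuk and Agbanwa \cite{ga}, who combine
a tangent identity with a Pell equation and need an initial solution,
found by search. The treatment of primitive roots follows Gupta and Murty
\cite{gm} and Heath-Brown \cite{hb}. Lemma \ref{lem:count} combines
Ekedahl's argument \cite{ekedahl} with a sum over lattices in the manner
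of Daniel \cite{daniel}.

\section{Tangents}\label{sec:tangents}

We have $g=(wP'(w)-P(w))^2-4p_3w^3P(w)$. Put
$$b(t,w)=2wP(w)+(t-w)\bigl(wP'(w)-P(w)\bigr),\qquad E(w)=-4w^3P(w).$$
The tangent lines to the curve $u=0$ on $U$ lead to the identity
\begin{equation}\label{eq:id}
(t-w)^2f_t(w)-t\,b(t,w)^2=E(w)P(t).
\end{equation}
Both sides are cubic in $t$. They have the same leading and constant
coefficients, and the same value and derivative at $t=w$, which proves
\eqref{eq:id}.

When convenient we regard $g$, $h$, $f_t$ as binary quartic forms. We
claim the following.
\begin{itemize}
\item[(a)] If $P(t)=0$, then $f_t$ is $t$ times the square of a quadratic
form. This also holds modulo primes outside $S_0$.
\item[(b)] $\disc(f_t)=2^{12}p_0^6\,\disc(P)P(t)^2$ and
$\disc(g)=2^{12}p_0^6p_3^2\,\disc(P)$.
\item[(c)] No partition of the zeros of $g$ into two pairs is Galois
stable.
\item[(d)] Let $r\notin S_0$. At a zero of $g$ in $\PP^1(\F_r)$, the value
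of $-h$ is $d$ times a nonzero square.
\end{itemize}

Claim (a) is immediate from \eqref{eq:id}. The discriminant of quartics
is singular at squares. So $\disc(f_t)$, which has degree at most $6$ in
$t$, is a constant times $P(t)^2$. Setting $t=0$ gives the constant, and
the coefficient of $t^6$ gives $\disc(g)$.

For (c), note that $g/h$ is the abscissa of $2Q$, where $Q$ is a point
with abscissa $x=1/w$ on the elliptic curve $y^2=x^3P(1/x)$. Thus the zeros
of $g$ form an orbit under translation by $2$-torsion. A stable partition
would single out a rational point of order $2$, and there is none.

For (d), at $w=\infty$ we have $-h=4d$. A finite zero of $g$ is not a
zero of $wP(w)$, since $g(0)=p_0^2$ and $g(\theta)=\theta^2P'(\theta)^2$.
There $4p_3w^3P(w)$ is a square, which gives the claim.

\medskip
We keep the hypotheses of Theorem \ref{thm:two} until the end of
Section~\ref{sec:primes}. For $r\in S_0$ fix an open neighborhood
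$\Omega_r\subset U(\Q_r)$ of the given point. For all other primes put
$\Omega_r=U(\Z_r)$. Our goal is a rational point that lies in every
$\Omega_r$. We write $U_t$ for the fiber of $U$ over $t$.

Let $K$ be the splitting field of $P(X^2)(X^2-p_0)$, with $\mu_4$ and the
$\mu_\ell$, $\ell\in S_0$, adjoined. It is unramified at primes outside
$S_0$. By hypothesis $\Q(\sqrt{p_0})\cap\Q(\sqrt\theta)=\Q$. Hence
$\Gal(K/\Q)$ is generated by the elements $\tau$ that fix $\sqrt{p_0}$ or
$\sqrt\theta$. For these $\tau$ choose distinct \emph{auxiliary primes}
$q\notin S_0$ with Frobenius $\tau$, and attach local data as follows.
\begin{itemize}
\item If $\tau$ fixes $\sqrt{p_0}$, take $(w_q,\lambda_q)=(q,0)$ and
$t_q=h(q)/g(q)$. Then $v_q(t_q)=1$, and $P(t_q)$ is a square.
\item Otherwise take a square $t_q\in\Z_q^*$ with $v_q(P(t_q))=1$, and
$(w_q,\lambda_q)=(0,p_0\sqrt{t_q})$.
\end{itemize}
In both cases $\lambda_q^2=f_{t_q}(w_q)$, the fiber $U_{t_q}$ meets
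$\Omega_q$, and $(d,g(w_q))_q=1$. Let $S$ consist of $S_0$ and the
auxiliary primes.

Call a positive rational number $t$ \emph{admissible} if $U_t$ meets every
$\Omega_r$, and if $v_q(t)=1$, respectively $v_q(P(t))=1$, at the two kinds
of auxiliary primes. The conditions at $r\in S$ hold as soon as $t$ is
close to $t_r$, because $P(t_r)\ne0$.

\section{Ch\^atelet surface}

Call a prime $r\notin S$ \emph{inert} if $d$ is a nonresidue modulo $r$.
Call $w\in\PP^1(\Q_r)$ \emph{good} if its reduction is not a zero of $g$.

\begin{proposition}\label{prop:w}
There is $w\in\Q$, arbitrarily close to $w_r$ for $r\in S$, which is good
at every inert prime and satisfies $g(w)>0$ and $h(w)>0$.
\end{proposition}

\begin{proof}
The inequalities hold near any small positive real number $w_\infty$. If
$d$ is a square there are no inert primes, so assume that
$L=\Q(\sqrt d)$ is quadratic. By the product condition, there is a
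squarefree integer $c$ with $(d,c)_r=(d,g(w_r))_r$ for $r\in S$ and with
trivial symbol at all other places. No inert prime divides $c$. The surface
$$V\colon\quad \Nm_{L/\Q}(\zeta)=c\,g(w)$$
has local points above $w_v$ for $v\in S\cup\{\infty\}$, and above $w=0$
at all other places. A Ch\^atelet surface whose quartic form is
irreducible, or is a linear form times an irreducible cubic, satisfies the
Hasse principle and weak approximation \cite[Theorem B]{css}. By (b) and
(c), this applies to $V$.

Take three points $A_i=(s_i,\zeta_i)$ of $V$ with distinct $s_i$. Let $Z$
be the polynomial of degree at most $2$ over $L$ with $Z(s_i)=\zeta_i$.
The quartic form $cg-Z\bar Z$ is nonzero by (c), and vanishes at the
$s_i$. Its fourth zero $s_4$ gives a fourth point $(s_4,Z(s_4))$.

Fix $A_1,A_2\in V(\Q)$ with $s_1\ne s_2$ and $\zeta_1\zeta_2\ne0$. For
$A_3$ in a dense Zariski open set, the four zeros are finite and distinct,
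as one sees by taking the leading coefficient of $Z$ large and general.
On this set the passage to the fourth point is an involution.

Let $T$ consist of $S$, $\infty$, and the inert primes at which $s_1$,
$s_2$ fail to be integral, good and incongruent. At the places of $T$
choose general local points of $V$ with $w$ close to $w_v$, or with $w$
good if the place is an inert prime. Applying the involution and weak
approximation, we find $A_3\in V(\Q)$ with $\zeta_3\ne0$ whose fourth
point is close to all of them. We now replace $\zeta_1$, $\zeta_2$ by
$\gamma_1\zeta_1$, $\gamma_2\zeta_2$, where the $\gamma_i$ have norm $1$
and are close to $1$ at $T$. It remains to make $s_4$ good at the inert
primes $r\notin T$.

For this it suffices that
\begin{itemize}
\item[$(*)$] $Z$ is $r$-integral, and its reduction does not vanish at any
zero of $g$ in $\PP^1(\F_r)$ other than the reduction of $s_3$.
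\end{itemize}
Indeed, suppose $s_4$ reduces to a zero of $g$. Then $Z\bar Z$ vanishes
there, hence so does $Z$, since $r$ is inert. So $s_4\equiv s_3$ by $(*)$.
This point is then a double zero of both $cg-Z\bar Z$ and $Z\bar Z$ modulo
$r$, contradicting (b).

Condition $(*)$ is open, and we claim that it can be satisfied locally. By
symmetry assume $s_3\not\equiv s_2$. There is an integral quadratic form
$Z_0$ with the required values at $s_1$ and $s_3$. This holds for any
$\gamma_1$ if $s_3\not\equiv s_1$. If $s_3\equiv s_1$, it holds for
$\gamma_1\zeta_1=\zeta_3\sqrt{g(s_1)/g(s_3)}$, with the root congruent to
$1$. Then $Z=Z_0+\alpha l_1l_3$, where $l_i$ is a primitive linear form
vanishing at $s_i$, and $\alpha$ is an integral affine function of
$\gamma_2$ with unit slope. Each zero of $g$ occurring in $(*)$ excludes at
most one of the $r+1>4$ residue classes of $\gamma_2$. This proves the
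claim.

Choose a global $\gamma_1$ that is close to $1$ at $T$, and close to these
local solutions at the finitely many inert $r\notin T$ where $s_3$ is
congruent to $s_1$ or $s_2$. At every inert $r\notin T$, some local
$\gamma_2$ then satisfies $(*)$. Write $Z=Z_1+\gamma_2Z_2$ by Lagrange
interpolation. At each geometric zero of $g$, the value of $Z_1\bar Z_1$ is
a nonconstant function of $\gamma_1$. So we may also assume that $g$ and
$Z_1\bar Z_1-Z_2\bar Z_2$ have nonzero resultant. Then at almost all inert
primes every $\gamma_2$ satisfies $(*)$. Weak approximation for $\gamma_2$
finishes the proof.
\end{proof}

\section{Quadric}\label{sec:quadric}

Fix $w$ as in Proposition \ref{prop:w}, and write $g$, $h$, $E$ for the
values at $w$. The equation $\lambda^2=f_t(w)$ is the parabola
$$t=t(\lambda)=(\lambda^2+h)/g .$$
We have $t(\lambda)>0$ for real $\lambda$, and $p_0E=-w^2h<0$.

\begin{proposition}\label{prop:t}
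There are infinitely many $\lambda\in\Q$ with $t(\lambda)$ admissible.
\end{proposition}

\begin{proof}
Let $S'\supset S$ be a finite set of primes outside which $w$, $g$, $h$ are
units. For $r\in S$, the local condition holds for $\lambda$ near
$\lambda_r$.

For $r\in S'\smallsetminus S$, it suffices to find a unit $t$ with $f_t(w)$
a square, and with either $P(t)$ a unit or $t$ a square. Evaluate the
forms at coprime homogeneous coordinates of $w$. If $w$ is good, choose a
unit $t$ for which $f_t(w)$ is the square of a unit, which is possible as
$r\ge5$. If $r$ divides $P(t)$, then $t$ is a square by (a). If $w$ is not
good, then $d$ is a square modulo $r$, and $t=1$ will do by (d).

For $r\notin S'$ and $\lambda\in\Z_r$, the fiber over $t=t(\lambda)$ has a
$\Z_r$-point provided that $t$ is a unit or $p_0$ is a square modulo $r$.
Indeed, if $t$ is a unit, then $E$ is the norm of a unit of
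$\Z_r[\sqrt t]$, and we use \eqref{eq:id}. If $r\mid t$ and $p_0$ is a
square, then $P(t)$ is a square.

Choose $\lambda'\in\Z[1/S']$ satisfying the local conditions at $S'$, and
put $t'=t(\lambda')$. If $p_0$ is a rational square we are done, so assume
it is not. For $r\notin S'$ we have
$$(t',P(t'))_r=(t',E)_r=(t',p_0)_r .$$
The first equality comes from \eqref{eq:id}. The second holds because
$-h$, and hence $p_0E$, is a square modulo $r$ when $r\mid t'$. The symbol
$(t',P(t'))_v$ is trivial for $v\in S'\cup\{\infty\}$. By reciprocity, the
product of the $(t',p_0)_v$ over these $v$ is $1$. So there is a squarefree
integer $c'$ with $(c',p_0)_v=(t',p_0)_v$ at these places and with trivial
symbol elsewhere.

Consider the affine quadric
$$W\colon\quad t(\lambda)=c'(z_1^2-p_0z_2^2),$$
whose quadratic part is indefinite. Let $W^\circ$ be the complement of the
two geometric points $z_1=z_2=0$. Then $W^\circ$ has an adelic point with
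$\lambda=\lambda'$ at $S'\cup\{\infty\}$, and with $\lambda$ integral and
$t(\lambda)$ a unit at all other primes. In particular
$W(\Q)\ne\emptyset$.

By Cao and Huang \cite[Theorem 1.6 and Remarks 1.8]{ch}, the complement of
finitely many points in an indefinite affine quadric surface satisfies
strong approximation off $\infty$ with Brauer--Manin obstruction. By purity
and \cite[\S5.6, \S5.8]{ctx}, the group $\Br(W^\circ)/\Br(\Q)$ vanishes if
$E$ is a square. Otherwise it is generated by $(l,E)$, where $l=0$ is the
tangent plane at a rational point.

In the latter case, as $p_0E<0$, there is a prime $r\notin S'$ modulo which
$p_0$ is a square and $E$ is not. Over $\Q_r$ the conic
$\lambda=\text{const}$ through our local point is a hyperbola with
parameter $s=z_1+z_2\sqrt{p_0}$. On it, $l=l_1s+l_0+l_{-1}s^{-1}$. Here
$l_1\ne0$: otherwise the rational form $l$ would not involve $z_1,z_2$, and
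$t(\lambda)$ would have a rational zero. So $v_r(l)$ takes both parities.
Moving the point at $r$ along the hyperbola, we make the adelic point
orthogonal to the Brauer group.

We obtain rational points of $W^\circ$, with infinitely many values of
$\lambda$, such that $\lambda$ is close to $\lambda'$ at $S'$ and integral
elsewhere, and $(z_1,z_2)$ is integral and primitive at every $r\notin S'$
where $p_0$ is a nonresidue. At those primes $t(\lambda)$ is a unit. Hence
$t(\lambda)$ is admissible.
\end{proof}

We now reverse the roles of $w$ and $t$. By (b), the curve
$C_t\colon\lambda^2=f_t(w)$ has genus one for every rational $t$. Put
$J=200^2$.

\begin{proposition}\label{prop:many}
There are an admissible $t$, points $(w_j,\lambda_j)\in C_t(\Q)$, and
primes $r_j\notin S$ with $r_j\nmid t$, for $1\le j\le J$, such that
\begin{itemize}
\item[(i)] $g_j=g(w_j)$ is positive, and $E(w_j)$ is not a square;
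\item[(ii)] $v_{r_j}(g_j)$ is odd, and $v_{r_j}(g_i)$ is even for $i<j$.
\end{itemize}
\end{proposition}

\begin{proof}
The class $[(w,\lambda)]-[(w,-\lambda)]$ is a section of the Jacobian of
$C_{t(\lambda)}$ over the open set $P(t(\lambda))\ne0$ of the
$\lambda$-line. It vanishes at $\lambda=0$ and nowhere else. Torsion is
\'etale in characteristic zero, so the section has infinite order. By
Mazur's bound it becomes torsion at only finitely many rational $\lambda$.
Thus for some admissible $t$, the set $C_t(\Q)$ is dense in each component
of $C_t(\R)$ that it meets. In particular, infinitely many of its points
have $g>0$.

The curve $C_t$ is unramified above the zeros of $g$ and of $P$, because
$g$ and $h$ are coprime and $t\ne0$. So the double covers of $C_t$ given by
$\sqrt E$ and by $\sqrt{\delta g}$, for $\delta\in\Q^*$, are ramified and
have genus at least $2$. By Faltings' theorem, $E$ is a square at only
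finitely many points, and $g$ lies in a given square class at only finitely
many. We can therefore choose the points one after another.
\end{proof}

From now on $t$ is fixed, and $F=\Q(\sqrt t)$. This is a real quadratic
field. It ramifies at the auxiliary prime attached to $\tau=1$, so
$F\cap K=\Q$. We identify $U_t(\Q)$ with the set of $\xi=u+v\sqrt t$ of
norm $P(t)$.

\section{Pell conics}

Let $(w,\lambda_0)$ be one of the points of Proposition \ref{prop:many}.
Again write $g$, $h$, $E$ for the values at $w$. Let $\varepsilon$ be a
unit of $\Q(\sqrt g)$ of norm $1$ and infinite order. Let $S_w\supset S$ be
a finite set of primes outside which $w$, $g$, $h$, $t$, $P(t)$ are units
and $\lambda_0$ is integral. By \eqref{eq:id}, the element
$$\Xi=(t-w)\lambda_0+b(t,w)\sqrt t$$
has norm $EP(t)$. For $\xi\in U_t(\Q)$ define rational numbers $x$, $y$ by
\begin{equation}\label{eq:xy}
y+x\sqrt t=\xi\,\bar\Xi/P(t),\qquad\text{so that}\quad y^2-tx^2=E .
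\end{equation}

\begin{proposition}\label{prop:move}
Let $\xi\in U_t(\Q)$, and let $p\notin S_w$ be a prime. Suppose that
\begin{itemize}
\item[(1)] $\xi\in\Omega_r$ for all $r\ne p$, the prime $p$ splits in $F$,
and $\xi$ has valuations $1$ and $-1$ above $p$;
\item[(2)] $p\equiv1\pmod4$, the polynomial $P$ has a root in $\F_p$ which
is a square, and $g$ is a nonresidue modulo $p$;
\item[(3)] the order of $\varepsilon$ modulo $p$ is divisible by $(p+1)/2$;
\item[(4)] $(p+1)/2$ is prime to $r(r^2-1)$ for every prime $r$ that lies
in $S_w$ or divides the numerator of $x$.
\end{itemize}
Then $U$ has a rational point that lies in every $\Omega_r$.
\end{proposition}

\begin{proof}
The element $\Xi$ is a unit outside $S_w$. So $x$ and $y$ are integral
outside $S_w\cup\{p\}$, and both have valuation $-1$ at $p$. For $k\in\Z$
define rational numbers $\Lambda_k$, $Y_k$, $T_k$ by
$$\Lambda_k+Y_k\sqrt g=\varepsilon^k\Bigl(\lambda_0+\frac yx\sqrt g\Bigr),
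\qquad T_k=\frac{\Lambda_k^2+h}{g}.$$
Since $\Lambda_k^2-gY_k^2$ is independent of $k$, we have
$Y_k^2-T_k=E/x^2$. Put $A_k=(T_k-w)\Lambda_k$ and $B_k=b(T_k,w)$. The
product
$$\frac xE\,\bigl(A_k+B_k\sqrt{T_k}\bigr)\bigl(Y_k+\sqrt{T_k}\bigr)
=u_k+v_k\sqrt{T_k},$$
expanded formally, has norm $P(T_k)$ by \eqref{eq:id}. Explicitly,
\begin{equation}\label{eq:uv}
v_k=x(A_k+B_kY_k)/E,\qquad u_k=Y_kv_k-B_k/x .
\end{equation}
This gives points $\omega_k=(T_k,u_k,v_k)\in U(\Q)$, with $\omega_0=\xi$.

Let $r\in S_w$. By continuity, $\omega_k\in\Omega_r$ if $\varepsilon^k$ is
$r$-adically close to $1$. Let $r\notin S_w\cup\{p\}$. Then $\omega_k$ is
$r$-integral whenever $\Lambda_k$ and $xY_k$ are. This always holds if
$r\nmid x$, and otherwise it holds if
$\varepsilon^k\equiv1\pmod{r^{v_r(x)}}$. Now
$\varepsilon^{(r^2-1)r^e}$ tends to $1$ $r$-adically as $e\to\infty$. By
(4), there is therefore an even integer $R$, prime to $(p+1)/2$, such that
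$\omega_k\in\Omega_r$ for all $r\ne p$ whenever $R\mid k$.

At $p$, the numbers $\Lambda_k$, $Y_k$, $T_k$ are integral. By
\eqref{eq:uv}, the point $\omega_k$ is integral if
\begin{equation}\label{eq:target}
A_k+B_kY_k\equiv0\pmod p .
\end{equation}
The pair $(\Lambda_k,Y_k)$ reduces to a point of the conic
$\Lambda^2-gY^2=-h$ over $\F_p$. The group $\mu_{p+1}\subset\F_{p^2}^*$
acts simply transitively on its $\F_p$-points.

Let $\vartheta\in\F_p$ be the root in (2). By (a) we can solve
$\Lambda^2=\vartheta g-h$ and $Y^2=\vartheta$ in $\F_p$. This is a point of
the conic with $T=\vartheta$. There \eqref{eq:id} reads $A^2=B^2Y^2$, so
$A+BY=0$ for a suitable sign of $Y$. The same then holds at
$(-\Lambda,-Y)$. Hence there is $\nu\in\mu_{p+1}$ such that
\eqref{eq:target} holds whenever $\varepsilon^k\equiv\pm\nu$. Since
$p+1\equiv2\pmod4$, one of $\pm\nu$ has odd order. By (3),
$\varepsilon^R$ generates the subgroup of elements of odd order. So some
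multiple $k$ of $R$ satisfies \eqref{eq:target}.
\end{proof}

\section{Primes}\label{sec:primes}

We finish the proof of Theorem \ref{thm:two} by satisfying (1)--(4) for at
least one $j$. Condition (4) will come from the following estimate.

\begin{lemma}\label{lem:count}
Let $Q_1$, $Q_2$ be nonproportional anisotropic integral binary quadratic
forms, and let $0<\eta<1$. Consider the primitive $\mathbf k\in\Z^2$ with
$|\mathbf k|\ll\sqrt X$ for which there are primes $\ell>X^\eta$ and $r$
with
$$Q_1(\mathbf k)\equiv\pm1\ (\mathrm{mod}\ \ell),\qquad
r\mid Q_2(\mathbf k),\qquad r\equiv0,\pm1\ (\mathrm{mod}\ \ell).$$
Their number is $O(X^{1-\eta/3})$.
\end{lemma}

\begin{proof}
Put $M=1$ if $\ell\mid Q_2(\mathbf k)$, and $M=|Q_2(\mathbf k)|/r$
otherwise. Then $M\ll X^{1-\eta}$, $\ell\nmid M$, $M\mid Q_2(\mathbf k)$,
and
\begin{equation}\label{eq:two}
Q_1(\mathbf k)\equiv\delta_1,\qquad Q_2(\mathbf k)\equiv\delta_2M
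\pmod\ell
\end{equation}
with $\delta_1=\pm1$ and $\delta_2\in\{0,\pm1\}$. Fix $\delta_1$,
$\delta_2$ and $M$. The primitive zeros of $Q_2$ modulo $M$ lie in
$O(M^\epsilon)$ lattices $\Z\mathbf k_0+M\Z^2$ of index $M$, on each of
which $M$ divides $Q_2$. Take a reduced basis $\mathbf e$, $\mathbf e'$ of
one of them, with $|\mathbf e|\le|\mathbf e'|$, and write
$\mathbf k=s\mathbf e+s'\mathbf e'$. Then
$$|s|\ll B=\sqrt X/|\mathbf e|,\qquad |s'|\ll B'=\sqrt X/|\mathbf e'|,
\qquad BB'\ll X/M .$$

At most two primitive vectors have $s'=0$. For $s'\ne0$, consider the
resultant in $s$ of $Q_1-\delta_1$ and $Q_2-\delta_2M$. The two conics have
no common component and $Q_1(\mathbf e)\ne0$, so the resultant vanishes for
at most four values of $s'$. These contribute $O(B)$ vectors.

For any other $s'$, the resultant is a nonzero integer of size $X^{O(1)}$,
which leaves $O(1)$ choices for $\ell$. For large $X$ the conic
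$Q_1=\delta_1$ is smooth modulo $\ell$, and $\mathbf e\not\equiv0$ because
$\ell\nmid M$. So \eqref{eq:two} confines $s$ to two classes modulo
$\ell$. Altogether the lattice contributes
$$O\bigl(1+B+B'(1+BX^{-\eta})\bigr)=O\bigl(1+B+X^{1-\eta}/M\bigr).$$

The first and last terms sum to $O(X^{1-\eta+\epsilon})$. For the middle
term, note that $|\mathbf e|\ll X^{(1-\eta)/2}$. A given $\mathbf e$ occurs
for $O(X^\epsilon)$ lattices, since $M\mid Q_2(\mathbf e)\ne0$. So the
terms $B$ sum to $O(X^{1-\eta/2+\epsilon})$.
\end{proof}

\subsection*{An id\`ele}
By the Hasse principle for conics there is $\xi_0\in U_t(\Q)$. Let
$\mathfrak A$ be the set of id\`eles $a$ of $F$ such that
$\xi_r=\xi_0a_r/\bar a_r$ lies in $\Omega_r$ for every prime $r$. It is
open, and it is nonempty by admissibility and Hilbert's Theorem 90. The
Artin symbol $\rec(a)$ acts on $\Q^{\rm ab}$ through the norm of $a$. We
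adjust $a\in\mathfrak A$ in three steps.

At an auxiliary prime $q$ of the first kind, we may multiply $a_q$ by
$\sqrt t$, which replaces $\xi_q$ by $-\xi_q$. At one of the second kind we
may multiply it by $\bar\xi_q$, which replaces $\xi_q$ by $\bar\xi_q$. In
both cases the norm changes by a uniformizer, and the operation can be
repeated. The Frobenius elements of the auxiliary primes generate the
Galois group of $K'=K\cap\Q^{\rm ab}$. So we can make $\rec(a)$ trivial on
$K'$.

Next we may multiply $a_{r_j}$ by a unit with nonsquare norm. This changes
the action on $\sqrt{g_j}$, but not on $K'$ or on $\sqrt{g_i}$ for $i<j$.
Taking $j=1,\dots,J$ in order, we arrange that $\rec(a)$ moves every
$\sqrt{g_j}$.

Now take a positive integer $\mathfrak f$ divisible by the primes of all the
$S_{w_j}$. Let $\mathcal O$ be the group of unit id\`eles congruent to $1$
modulo $\mathfrak f$, and let $H$ be the narrow ray class field of $F$
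modulo $\mathfrak f$. We take $\mathfrak f$ so divisible that
$a\mathcal O\subset\mathfrak A$, and that $H$ contains $K'$ and all
$\sqrt{g_j}$. Note that $H$ is Galois over $\Q$ and contains
$\mu_{\mathfrak f}$. For $\ell\mid\mathfrak f$ with $\ell\notin S_0$, we may
multiply $a_\ell$ by an element of $\Z_\ell^*$. This preserves all the
preceding properties, and changes the action on $\mu_\ell$ by an arbitrary
square. Since $\ell\ge5$, we arrange that $\rec(a)$ does not act on
$\mu_\ell$ as $-1$.

\subsection*{Conditions (1) and (2)}
As $F\cap K=\Q$, we have $H\cap KF=K'F$. So there is $\sigma\in\Gal(HK/F)$
which equals $\rec(a)^{-1}$ on $H$ and is trivial on $K$. The elements
fixing $F$ and the roots of $P(X^2)$ form an abelian subgroup of
$\Gal(HK/\Q)$. It contains $\sigma$ and has index at most $96$. It is
essential that this bound does not depend on $J$.

We use the theorem of Murty and Murty \cite{mm}: if a conjugacy class in the
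Galois group of a number field meets an abelian subgroup of index at most
$i$, where $i\ge4$, then the primes in that class satisfy the
Bombieri--Vinogradov theorem for moduli up to $X^{1/(i-2)-\epsilon}$ that
are prime to the discriminant. In our case this gives level $X^{1/95}$ for
moduli prime to $\mathfrak f$.

If $p$ has Frobenius $\sigma$, then $(p+1)/2$ is prime to $\mathfrak f$ by
construction. Put $\eta=1/200$. Since $200/95>2$, the lower bound of the
linear sieve shows that the set $\mathcal P$ of primes $p\le X$ with
Frobenius $\sigma$, for which all prime factors of $(p+1)/2$ exceed
$X^\eta$, satisfies
\begin{equation}\label{eq:lower}
\#\mathcal P\gg X/(\log X)^2 .
\end{equation}
These primes satisfy (2) for every $j$.

Let $p\in\mathcal P$, with $X$ large. There is a prime $\mathfrak p$ of $F$
of degree one above $p$ whose Artin symbol on $H$ is $\rec(a)^{-1}$. Hence
there is $\alpha\in F^*$ whose finite id\`ele lies in
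$a\varpi_{\mathfrak p}\mathcal O$, where $\varpi_{\mathfrak p}$ is a
uniformizer. Then
$$\xi=\xi_0\,\alpha/\bar\alpha$$
satisfies (1). If $\mathfrak a$ is the fractional ideal of $a$, we have
$(\alpha)=\mathfrak a\mathfrak p$. After multiplication by a unit congruent
to $1$ modulo $\mathfrak f$, both conjugates of $\alpha$ are $O(\sqrt X)$.

\subsection*{Condition (4)}
Fix $j$. On the lattice $\mathfrak a$ let
$Q_1(\alpha)=\Nm(\alpha)/\Nm\mathfrak a$. Its value at our $\alpha$ is
$\pm p$, so $\alpha$ is primitive. Let $Q_2(\alpha)$ be the coefficient of
$\sqrt t$ in $\xi_0\bar\Xi\alpha^2$, multiplied by a fixed, sufficiently
divisible integer. By \eqref{eq:xy}, the numerator of $x$ divides
$Q_2(\alpha)$.

The form $Q_2$ is a combination of $\alpha^2$ and $\bar\alpha^2$, so it is
not proportional to $Q_1$. It is anisotropic, because
$\Nm(\xi_0\bar\Xi)=E(w_j)P(t)^2$ is not a square. For large $X$, the primes
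of $S_{w_j}$ cannot violate (4). By Lemma \ref{lem:count}, condition (4)
holds for all $j$, outside a set of $O(X^{1-\eta/3})$ primes.

\subsection*{Condition (3)}
The units $\varepsilon_j$ lie in distinct quadratic fields, so they are
multiplicatively independent. Modulo a prime above $p\in\mathcal P$, they
all lie in the cyclic group $\mu_{p+1}$.

Suppose that $200$ of them are $\ell$-th powers in this group, for one
prime $\ell\mid(p+1)/2$. They then lie in a subgroup of order at most
$D=2X^{1-\eta}$. By the pigeonhole principle, $p$ divides the nonzero norm
of some $\prod\varepsilon_j^{e_j}-1$, where the product is over these $200$
indices and $|e_j|\le D^{\eta}$. There are $O(D)$ such norms, and each has
$O(D^\eta)$ prime factors. So this happens for $O(X^{1-\eta^2})$ primes.

For every other $p\in\mathcal P$, each of the fewer than $200$ prime
factors of $(p+1)/2$ rules out fewer than $200$ indices $j$. Since
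$J=200^2$, some $j$ satisfies (3).

By \eqref{eq:lower}, for large $X$ there are $p$ and $j$ satisfying
(1)--(4). Proposition \ref{prop:move} now proves Theorem \ref{thm:two}.
\qed

\section{Local conditions}

It remains to deduce Theorem \ref{thm:one}. Put $\kappa=-mn$. In the
variables $\kappa t$, $mu$, $v$, equation \eqref{eq:mn} becomes
\eqref{eq:U} for the polynomial $mP(t/\kappa)$. If $w$ is also scaled by
$\kappa$, then $g$ is multiplied by $m^2$ and $f_t$ by $\kappa m^2$.

Let $S_0$ be the set of primes dividing $6mnNp_0p_3\,\disc(P)$. In terms of
the original $P$, Theorem \ref{thm:two} requires the following.
\begin{itemize}
\item[(A)] $-np_0\theta$ is not a square in $\Q(\theta)$.
\item[(B)] For each $r\in S_0$ there is a $\Z_r$-solution of \eqref{eq:mn},
in the given class if $r\mid N$, and there is $w_r\in\Q_r$, such that
$\kappa f_t(w_r)$ is a square and $P(t)g(w_r)\ne0$.
\item[(C)] $\prod_{r\in S_0}(mnp_0p_3,g(w_r))_r=1$.
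\end{itemize}

Modulo $\rho$, the polynomial $P$ is $t$ times an irreducible quadratic. So
$\Q(\theta)$ has an unramified prime above $\rho$ at which $\theta$ is a
unit. There $np_0\theta$ has odd valuation, which proves (A).

Suppose $r\nmid mnN$. Take $t=\kappa$ and $w_r=0$, so that
$\kappa f_t(0)=\kappa^2p_0^2$. The equation becomes
$m(u-nv)(u+nv)=P(\kappa)$. It is soluble in $\Z_r$, using (iii) when $r=2$.

Suppose $r\mid mn$. Take an integer $w_r$ and put $t=h(w_r)/g(w_r)$, so that
$f_t(w_r)=0$. Outside a set of at most $21$ points of $\PP^1(\F_r)$, the
numbers $w_r$, $P(w_r)$, $g(w_r)$, $P(t)$ are all units. By \eqref{eq:id},
$P(t)$ then lies in the square class of $p_0g(w_r)$, and $tP(t)$ in that of
$w_rP(w_r)$. So \eqref{eq:mn} has a solution with $v=0$ if $r\mid n$ and
$mp_0g(w_r)$ is a square. It has a solution with $u=0$ if $r\mid m$ and
$nw_rP(w_r)$ is a square. By (i) and (b), each of these square conditions
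defines a smooth curve of genus one over $\F_r$. It has at least
$r+1-2\sqrt r>42$ points, so a suitable $w_r$ exists.

Suppose $r\mid N$. The given solution is a smooth point of its fiber modulo
$r$, since $r\nmid2mnp_0$ and $(u,v)\not\equiv(0,0)$. Lift it to $\Z_r$ with
$P(t)\ne0$. If $r\mid P(t)$, then $\kappa t$ is a nonzero square modulo
$r$, and $w_r=0$ will do. Otherwise write $f_t=\sum c_iw^i$. One computes
$$c_1^3-4c_0c_1c_2+8c_0^2c_3=-64p_0^5P(t),$$
while the left side vanishes on constant multiples of squares. So the curve
$\lambda^2=\kappa f_t(w)$ is geometrically integral modulo $r$. Having
arithmetic genus one, it has a smooth $\F_r$-point, and Hensel's lemma
gives $w_r$. This proves (B).

Finally, the factor of (C) at $\rho$ can be given either sign. The choice
made above gives $+1$. Alternatively, take $w_\rho=1$ and a unit $t$ with
$\kappa t$ a nonresidue. Modulo $\rho$ we have
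$g(1)\equiv p_2^2-4p_1p_3$ and $f_t(1)\equiv tg(1)$, so $\kappa f_t(1)$ is
a square. Also $P(t)$ is a unit, so \eqref{eq:mn} is soluble in $\Z_\rho$.
The symbol is now $-1$, because $g(1)$ is a nonresidue and $mnp_0p_3$ has
odd valuation. Thus (C) can be satisfied, and Theorem \ref{thm:one}
follows. \qed

\begin{thebibliography}{99}

\bibitem{alfaraj} A. Alfaraj,
\emph{Brauer groups of certain affine cubic surfaces}, arXiv:2509.16042.

\bibitem{beukers} F. Beukers,
\emph{Ternary form equations}, J. Number Theory \textbf{54} (1995).

\bibitem{bst} T. Browning, E. Sofos, J. Ter\"av\"ainen,
\emph{Bateman--Horn, polynomial Chowla and the Hasse principle with
probability 1}, arXiv:2212.10373.

\bibitem{ch} Y. Cao, Z. Huang,
\emph{Arithmetic purity of strong approximation for semisimple simply
connected groups}, Compos. Math. \textbf{156} (2020); numbering as in
arXiv:1906.06967.

\bibitem{cth} J.-L. Colliot-Th\'el\`ene, D. Harari,
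\emph{Approximation forte en famille},
J. reine angew. Math. \textbf{710} (2016).

\bibitem{css} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces I, II},
J. reine angew. Math. \textbf{373}, \textbf{374} (1987).

\bibitem{ctw} J.-L. Colliot-Th\'el\`ene, O. Wittenberg,
\emph{Groupe de Brauer et points entiers de deux familles de surfaces
cubiques affines}, Amer. J. Math. \textbf{134} (2012).

\bibitem{ctx} J.-L. Colliot-Th\'el\`ene, F. Xu,
\emph{Brauer--Manin obstruction for integral points of homogeneous spaces
and representation by integral quadratic forms},
Compos. Math. \textbf{145} (2009).

\bibitem{daniel} S. Daniel,
\emph{On the divisor-sum problem for binary forms},
J. reine angew. Math. \textbf{507} (1999).

\bibitem{ekedahl} T. Ekedahl,
\emph{An infinite version of the Chinese remainder theorem},
Comment. Math. Univ. St. Paul. \textbf{40} (1991).

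\bibitem{gs} A. Ghosh, P. Sarnak,
\emph{Integral points on Markoff type cubic surfaces},
Invent. Math. \textbf{229} (2022).

\bibitem{ga} B. Grechuk, J. Agbanwa,
\emph{On the polynomial values represented by binary quadratic forms},
arXiv:2607.06627.

\bibitem{gundlach} F. Gundlach,
\emph{Integral Brauer--Manin obstructions for sums of two squares and a
power}, J. London Math. Soc. \textbf{88} (2013).

\bibitem{gm} R. Gupta, M. R. Murty,
\emph{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984).

\bibitem{harpaz} Y. Harpaz,
\emph{Integral points on log K3 surfaces},
J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{ht} B. Hassett, Yu. Tschinkel,
\emph{Density of integral points on algebraic varieties}, in: Rational
points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser,
2001.

\bibitem{hb} D. R. Heath-Brown,
\emph{Artin's conjecture for primitive roots},
Quart. J. Math. \textbf{37} (1986).

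\bibitem{kt} A. Kresch, Yu. Tschinkel,
\emph{Brauer--Manin obstructions to integral points}, arXiv preprint,
September 2007.

\bibitem{mm} M. R. Murty, V. K. Murty,
\emph{A variant of the Bombieri--Vinogradov theorem}, in: Number theory
(Montreal, 1985), CMS Conf. Proc. \textbf{7}, Amer. Math. Soc., 1987.

\end{thebibliography}
\end{document}
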